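\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,mathpazo}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vlambda}{\boldsymbol{\lambda}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The sample complexity of assortment optimization\\
in Markov chain choice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This work determines how many customers a seller must observe to find a
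  near-optimal assortment in an unknown Markov chain choice model, as a function
  of the size of the assortments used in the experiments. Gupta and Hsu showed
  that small assortments identify the model, and asked how assortment size
  trades off against sample complexity. The main result is that, with $n$
  products and experiments that offer at most $r$ of them at a time, an
  assortment within $\eps$ of the best among all $2^n$ can be found from
  $n^4/(r^2\eps^2)$ customers, up to logarithmic factors, and that this many are
  necessary. This holds for every $r$ from $2$ to $n$, requires no assumption on
  the Markov chain, and is achieved in polynomial time. The algorithm does not
  estimate the model, and for small $r$ it could not afford to: predicting the
  revenues of all assortments takes $\Omega(n^5/(r^3\eps^2))$ customers, and is
  impossible when $r=2$.
\end{abstract}

\section{Introduction}

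A seller deciding which products to carry needs to know what customers do when
the product they want is missing. When this is not known, it can be learned by
experiment: the seller shows assortments to customers, records what they buy, and
then commits to a final assortment. Customers are costly, and a pilot display or
a survey question has room for only a few products. So it matters how many
customers are needed, and how that number depends on the size of the experimental
assortments.

We study this question for the Markov chain choice model (MCCM) of
\citet{blanchet2016markov}, in which a customer moves among the products
according to a Markov chain and buys the first offered product encountered. The
model contains the multinomial logit model as a special case. When its parameters
are known, an optimal assortment can be computed in polynomial time
\citep{blanchet2016markov,feldman2017revenue,desir2020constrained}.

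Less is understood when the parameters are unknown. They are determined by the
exact choice probabilities for assortments of sizes $n-1$ and $n$
\citep{blanchet2016markov}, and also by those for sizes two and three
\citep{gupta2020parameter}. The latter paper closes by asking how the size of the
assortments affects sample complexity. \citet{simsek2018expectation} fit the
parameters by expectation-maximization. Closest to our work,
\citet{gallego2021optimal} and \citet{li2025online} prove regret bounds for
policies that first estimate the parameters and then optimize, the latter under
constraints on the assortments. \citet{yu2026experimental} observe numerically
that both very small and all-but-one assortments can use data inefficiently.
Experiments aimed directly at the final decision have been studied for the
multinomial logit model \citep{lee2026optimal,ahmadnejadsaein2026value}. For the
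MCCM, we know of no earlier matching upper and lower bounds on the number of
customers needed to find a good assortment, for any size of experiment.

In this paper, we give such bounds for every size.\footnote{%
  We measure success by the revenue of the final assortment. The parameters
  themselves cannot be estimated at any uniform rate, since a product that is
  almost never visited reveals almost nothing about its transition
  probabilities.}
With experiments of size at most $r$, the number of customers needed to come
within $\eps$ of the optimal revenue is $n^4/(r^2\eps^2)$, up to logarithmic
factors. Thus unrestricted experiments need about $n^2/\eps^2$ customers, pairs
need about $n^4/\eps^2$, and the price of smaller experiments is quadratic
throughout the range. The bound involves no condition number, no lower bound on
arrival or no-purchase probabilities, and no bound on the length of a customer's
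search. We also show that, when $r$ is much smaller than $n$, no method that
learns the revenues of all assortments can attain this rate.

\section{Model and notation}

In this section, we describe the model and the learning problem, following the
notation of \citet{gupta2020parameter} where possible.

The products are $\cN := \{1,\dotsc,n\}$, and $0$ denotes the ``no purchase''
option. An MCCM is a Markov chain $X_1,X_2,\dotsc$ on $\cN\cup\{0\}$ with initial
distribution $\vlambda$ and transition matrix $\vrho$, in which $0$ is absorbing.
We call a trajectory of this chain a \emph{walk}. For an assortment
$S\subseteq\cN$, let $J(S)$ be the first product of $S$ that the walk visits,
with $J(S):=0$ if there is none. Note that one walk defines $J(S)$ for all $S$ at
once. Each product has a known price $p_k\in[0,1]$, and $p_0:=0$. The choice
probabilities and the expected revenue are
\[
  \pi(k,S) \ := \ \Pr(J(S)=k) \,, \qquad \Rev(S) \ := \ \E\, p_{J(S)} \,.
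\]
An assortment is \emph{$\eps$-optimal} if its revenue is at least
$\max_{S\subseteq\cN}\Rev(S)-\eps$. It is customary to require that the chain
have no self-loops at products and that its restriction to $\cN$ be irreducible.
Our upper bound uses neither requirement, and our lower bounds hold under both.

An algorithm \emph{with experiments of size $r$} interacts with a sequence of
customers whose walks are independent. It offers each customer an assortment $S$
with $|S|\le r$, which may depend on earlier outcomes and on private randomness,
and it observes only $J(S)$. The assortment it finally returns may have any size.

For $R\subseteq\cN$, the probability of making a sale, overall and from a given
initial state, is
\[
  q(R) \ := \ \Pr(J(R)\ne0) \,, \qquad
  u_R(k) \ := \ \Pr(J(R)\neq0\mid X_1=k) \,.
\]
Thus $u_R(k)=1$ for $k\in R$, and $u_R(0)=0$. All constants hidden by $O(\cdot)$
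and $\Omega(\cdot)$ are absolute.

\section{Main results}

The following two theorems determine the sample complexity up to logarithmic
factors.

\begin{theorem}
  \label{thm:upper}
  For any $r\in\{2,\dotsc,n\}$ and $\eps,\delta\in(0,1/2]$, there is an algorithm
  with experiments of size $r$ that, for every MCCM and all prices, returns an
  $\eps$-optimal assortment with probability at least $1-\delta$. It uses
  \[
    O\left( \frac{n^4}{r^2\eps^2}\,\log^{14}\frac{n}{\eps\delta} \right)
  \]
  customers, and runs in time polynomial in $n$, $1/\eps$, and $\log(1/\delta)$.
\end{theorem}

\begin{theorem}
  \label{thm:lower}
  Let $n\ge4$, $r\in\{2,\dotsc,n\}$, and $0<\eps\le1/120$. Consider an algorithm
  with experiments of size $r$ that uses at most $N$ customers.
  \begin{enumerate}
    \item[(a)] If, for every MCCM and all prices, it returns an $\eps$-optimal
      assortment with probability at least $3/4$, then
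      $N=\Omega(n^4/(r^2\eps^2))$.
    \item[(b)] If, for every MCCM and all prices, it returns with probability at
      least $3/4$ a function that is within $\eps$ of $\Rev(S)$ at every
      $S\subseteq\cN$, then $N=\Omega(n^5/(r^3\eps^2))$.
  \end{enumerate}
\end{theorem}

So optimization is cheaper than prediction by a factor of at least $n/r$, up to
logarithms. For $r=2$, prediction is impossible even with unlimited data. Indeed,
take three products and no transitions to $0$. One model has
$(\lambda_1,\lambda_2,\lambda_3)=(\frac13,\frac13,\frac13)$ and
$\rho_{i,j}=\frac12$ for all distinct products $i,j$. Another has
$(\lambda_1,\lambda_2,\lambda_3)=(\frac25,\frac3{10},\frac3{10})$,
$\rho_{1,2}=\rho_{1,3}=\frac12$, $\rho_{2,1}=\rho_{3,1}=\frac13$, and
$\rho_{2,3}=\rho_{3,2}=\frac23$. In both, a single product always sells and every
pair splits the customers evenly, yet they differ on $\{1,2,3\}$.

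We now describe the algorithm behind Theorem~\ref{thm:upper}. Let
$m:=\lfloor r/2\rfloor$, and partition $\cN$ arbitrarily into
$g:=\lceil n/m\rceil$ \emph{groups} of size at most $m$. Note that $gm\le2n$ and
$g\le4n/r$. Let $L:=\lceil c_0\log(n/(\eps\delta))\rceil$ for a large absolute
constant $c_0$. Let $\theta$ be the largest power of two that is at most
$\eps/(1000nL^2)$, and let $\cD:=\{1,\frac12,\frac14,\dotsc,\theta\}$. By taking
$c_0$ large, we may assume that $L$ exceeds any given absolute constant, and that
\begin{equation}
  e^{-L/16} \ \le \ \delta\theta^2 \,, \qquad
  |\cD| \ \le \ L \,, \qquad
  \log_2m+2 \ \le \ L \,.
  \label{eq:params}
\end{equation}

Algorithm~\ref{alg:main} keeps a \emph{residual price} $z_k$ for each product and
lowers a level $t$ from $1$ to $0$. At each step, it selects the set $R$ of
products in one group whose residuals are above the level, and adds them to its
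answer. It then reduces every residual $z_k$ by roughly $\theta u_R(k)$. This
accounts for the revenue that a customer at $k$ could be made to yield later at
$R$. Adjusting prices in this way goes back to the local-ratio algorithm of
\citet{desir2020constrained} for a known model. There, each adjustment depends on
all products selected so far. Here, it depends only on the small set $R$, and
products may be selected many times.

\begin{algorithm}[t]
  \renewcommand\algorithmicrequire{\textbf{input}}
  \renewcommand\algorithmicensure{\textbf{output}}
  \caption{Assortment optimization from experiments of size $r$}
  \label{alg:main}
  \begin{algorithmic}[1]
    \REQUIRE Prices $(p_k)_{k\in\cN}$; parameters $r$, $\eps$, $\delta$.
    \ENSURE Assortment $\hat S$.
    \STATE Set $\hat S\gets\emptyset$. Mark every product $k$ as live, and set
      $z_k\gets p_k$ and $b_{k,a}\gets0$ for all $a\in\cD$.
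    \FOR{$t=1-\theta,\,1-2\theta,\dotsc,0$}
      \FOR{each group $G$}
        \STATE $R\gets\{k\in G: k\text{ is live and }z_k>t\}$.
        \STATE $\hat S\gets\hat S\cup R$, and $z_k\gets z_k-\theta$ for each
          $k\in R$.
        \STATE Let $U$ be the set of live products outside $R$. Run
          $\textsc{Probe}(R,U)$ to obtain $Y$ and
          $(a_k,d_k,\hat u_k)_{k\in U\setminus Y}$. Mark the products in $Y$ as
          retired (no longer live).
        \FOR{$k\in U\setminus Y$, with $a=a_k$}
          \STATE $b_{k,a}\gets b_{k,a}+\theta(\hat u_k+d_k)$.
          \STATE If $b_{k,a}>0$, set $z_k\gets z_k-b_{k,a}$ and then
            $b_{k,a}\gets0$.
        \ENDFOR
      \ENDFOR
    \ENDFOR
    \RETURN $\hat S$.
  \end{algorithmic}
\end{algorithm}

The quantities $u_R(k)$ are not observed, because the initial state is hidden.
They are estimated by the subroutine \textsc{Probe}, which has the following
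guarantee.

\begin{lemma}
  \label{lem:probe}
  Let $R,U\subseteq\cN$ be disjoint, with $|R|\le m$. There is a two-phase
  procedure $\textsc{Probe}(R,U)$ that uses experiments of size $r$ on
  $O(gL^{10}/\theta)$ customers. Its first phase outputs a set $Y\subseteq U$,
  and numbers $a_k\in\cD$ and $d_k>0$ for $k\in U\setminus Y$. Its second phase
  outputs real numbers $\hat u_k$ for $k\in U\setminus Y$. The first phase
  succeeds with probability at least $1-\theta^{-2}e^{-L}$, and when it does:
  \begin{enumerate}
    \item[(i)] $\Pr(J(R\cup Y)\in Y)\le18L\theta|Y|$.
    \item[(ii)] $\pi(k,R\cup\{k\})\le2a_k$ for all $k\in U\setminus Y$.
    \item[(iii)] $\sum_{k\in U\setminus Y}\pi(k,A)\,d_k\le
      108\,n\theta L^2\,(q(R)+1/g)$ for all $A\supseteq R$.
    \item[(iv)] Conditional on the first phase,
      $\E\exp(\pm a_k(\hat u_k-u_R(k)))\le\exp(a_kd_k)$ for all
      $k\in U\setminus Y$.
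  \end{enumerate}
\end{lemma}

A single estimate $\hat u_k$ is very noisy and may be negative; only sums over
many steps are accurate. This is why the algorithm passes the estimates, with a
small upward margin $d_k$, through the \emph{accounts} $b_{k,a}$. An account
carries a negative balance forward, so residuals never increase.

The link between the small sets $R$ and large assortments is the following
identity. The case $A=R\cup\{i\}$ is a form of Lemma~1 of
\citet{gupta2020parameter}.

\begin{lemma}
  \label{lem:markov}
  If $R\subseteq A\subseteq\cN$, then $\E\,u_R(J(A))=q(R)$.
\end{lemma}
\begin{proof}
  A walk cannot visit $R$ before its first visit to $A$, and a walk that never
  visits $A$ never visits $R$. Apply the strong Markov property at the first
  visit to $A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

In this section, we first prove that Algorithm~\ref{alg:main} is correct, given
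Lemma~\ref{lem:probe}. We then prove that lemma and count the customers.

\subsection{Correctness of the algorithm}

\subsubsection{Proof strategy}

A \emph{step} is one iteration of the loop over groups, so there are
$T:=g/\theta$ steps. Write $t_s$, $R_s$, and $Y_s$ for the level, the selected
set, and the retired set at step $s$, and put $t_{T+1}:=0$. Let $z_s(k)$ be the
residual of $k$ after step $s$, with $z_0(k)=p_k$. Define the \emph{payments}
$y_s(k):=z_{s-1}(k)-z_s(k)\ge0$, with $y_s(0):=0$. Finally, let
\[
  Q \ := \ \theta\sum_{s=1}^Tq(R_s) \,.
\]

Suppose for a moment that no product is retired and that the payments are exact,
i.e., $y_s(k)=\theta u_{R_s}(k)$. Fix the run of the algorithm, and draw a fresh
walk. By Lemma~\ref{lem:markov}, $\E\sum_sy_s(J(C_s))=Q$ for \emph{any} sets
$C_s\supseteq R_s$. We use this freedom twice. When $C_s$ is the union of the
present and future selected sets, the sum is at most about $p_{J(\hat S)}$ on
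every walk. When $C_s$ is the union of an arbitrary assortment $S$ with the past
and present selected sets, the sum is at least about $p_{J(S)}$. Hence
$\Rev(S)\lesssim Q\lesssim\Rev(\hat S)$.

This argument tolerates noise because the payment $y_s(k)$, for $k\notin R_s$, is
counted only on walks that reach $k$ before $R_s$. These are exactly the walks
that carry information about $u_{R_s}(k)$. So a payment that is hard to estimate
is also rarely counted.

\subsubsection{Payments along a single walk}

The residuals satisfy
\begin{align}
  z_{s-1}(k) & \ \le \ t_s+\theta
  && \text{if $1\le s\le T+1$ and $k$ is not retired before step $s$} \,,
  \label{eq:covered} \\
  z_{s-1}(k) & \ > \ t_s \quad\text{and}\quad y_s(k) \ = \ \theta
  && \text{if $k\in R_s$} \,.
  \label{eq:tight}
\end{align}
Equation~\eqref{eq:tight} holds by construction. For
Equation~\eqref{eq:covered}, suppose all live residuals are at most $t+\theta$
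when level $t$ begins, as is true at the first level. Any live residual that
still exceeds $t$ when its group is processed is reduced by $\theta$. Since
residuals never increase, all live residuals are at most $t$ when the level ends,
and the claim follows by induction.

\begin{lemma}
  \label{lem:future}
  Let $A_s:=R_s\cup\dotsb\cup R_T$. Every walk satisfies
  $\sum_{s=1}^Ty_s(J(A_s))\le p_{J(\hat S)}+2n\theta$.
\end{lemma}
\begin{proof}
  We have $A_1=\hat S$, and may assume $J(\hat S)\ne0$. The sets $A_s$ decrease,
  and $J(A_s)$ changes only just after the last step at which the current product
  is selected. So there are distinct products $k_1,\dotsc,k_c$ and steps
  $0=s_0<s_1<\dotsb<s_c$ such that $k_l\in R_{s_l}$, $J(A_s)=k_l$ for
  $s_{l-1}<s\le s_l$, and $J(A_s)=0$ for $s>s_c$. The sum equals
  \[
    \sum_{l=1}^c\bigl(z_{s_{l-1}}(k_l)-z_{s_l}(k_l)\bigr) \,.
  \]
  Here $z_0(k_1)=p_{J(\hat S)}$, and $z_{s_l}(k_l)>t_{s_l}-\theta$ by
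  Equation~\eqref{eq:tight}. For $l\ge2$, the product $k_l$ is still live at step
  $s_l$, so Equation~\eqref{eq:covered} gives
  $z_{s_{l-1}}(k_l)\le t_{s_{l-1}+1}+\theta\le t_{s_{l-1}}+\theta$. The levels
  telescope, and the sum is at most $p_{J(\hat S)}-t_{s_c}+2c\theta$.
\end{proof}

Call a walk \emph{exceptional} if $J(R_s\cup Y_s)\in Y_s$ for some step $s$.

\begin{lemma}
  \label{lem:past}
  Let $S\subseteq\cN$ and $B_s:=S\cup R_1\cup\dotsb\cup R_s$. Every walk that is
  not exceptional satisfies $J(B_s)\notin Y_1\cup\dotsb\cup Y_s$ for all $s$, and
  $\sum_{s=1}^Ty_s(J(B_s))\ge p_{J(S)}-n\theta$.
\end{lemma}
\begin{proof}
  If $J(B_s)\in Y_{s'}$ with $s'\le s$, then the walk visits $Y_{s'}$ before
  $R_{s'}\subseteq B_s$, so it is exceptional. This proves the first claim.

  For the second, we may assume $k_0:=J(S)\ne0$, as payments are non-negative.
  The sets $B_s$ increase, so there are distinct products $k_0,k_1,\dotsc,k_c$
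  and steps $1=s_0\le s_1<\dotsb<s_{c+1}=T+1$ such that $J(B_s)=k_l$ for
  $s_l\le s<s_{l+1}$, and $k_l\in R_{s_l}$ for $l\ge1$. The sum equals
  \[
    \sum_{l=0}^c\bigl(z_{s_l-1}(k_l)-z_{s_{l+1}-1}(k_l)\bigr) \,.
  \]
  The first residual in each term is $p_{k_0}$ for $l=0$, and exceeds $t_{s_l}$
  for $l\ge1$ by Equation~\eqref{eq:tight}. By the first claim, $k_l$ is not
  retired before step $s_{l+1}$, so the second residual is at most
  $t_{s_{l+1}}+\theta$. The sum is therefore at least $p_{k_0}-(c+1)\theta$.
\end{proof}

\subsubsection{Accuracy of the payments}

Say that step $s$ \emph{uses} the account $(k,a)$ if it updates $b_{k,a}$. In
that case, write $\hat u_s(k)$ and $d_s(k)$ for the values returned by
\textsc{Probe}. If $k=0$, or if step $s$ uses no account of $k$, put $d_s(k):=0$.
For an interval $K$ of steps, let $e(k,K)$ be the sum of $2\theta L/a$ over those
$a\in\cD$ for which some step in $K$ uses $(k,a)$.

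\begin{lemma}
  \label{lem:accounts}
  With probability at least $1-\delta$, the first phase of every call to
  \textsc{Probe} succeeds, and
  \[
    -e(k,K) \ \le \ \sum_{s\in K}\bigl(y_s(k)-\theta u_{R_s}(k)\bigr)
    \ \le \ e(k,K)+2\theta\sum_{s\in K}d_s(k)
  \]
  for every interval $K$ and every product $k$ that is still live at the end of
  $K$.
\end{lemma}
\begin{proof}
  Fix an account $(k,a)$ and an interval $K$. Let $\sum'$ denote a sum over the
  steps in $K$ that use this account and whose first phase succeeds. Whether a
  step is included is known before its second phase. Applying
  Lemma~\ref{lem:probe}(iv) one step at a time gives
  \[
    \E\exp\Bigl(a\sum\nolimits'\bigl(\pm(\hat u_s(k)-u_{R_s}(k))-d_s(k)\bigr)
    \Bigr) \ \le \ 1 \,.
  \]
  By Markov's inequality, except with probability $2e^{-L}$,
  \begin{equation}
    \Bigl|\sum\nolimits'\bigl(\hat u_s(k)-u_{R_s}(k)\bigr)\Bigr|
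    \ \le \ \frac La+\sum\nolimits'd_s(k) \,.
    \label{eq:martingale}
  \end{equation}
  The probability that some first phase fails, or that
  Equation~\eqref{eq:martingale} fails for some account and interval, is at most
  $(T\theta^{-2}+2nLT^2)e^{-L}\le\theta^{-6}e^{-L}\le\delta$. Assume neither
  happens.

  Between steps, the balance $b_{k,a}$ is non-positive and equals the sum of the
  deposits $\theta(\hat u_s(k)+d_s(k))$ made since it was last zero. By
  Equation~\eqref{eq:martingale} and $u_{R_s}\ge0$, it lies in
  $[-\theta L/a,0]$. So over any interval, the payments out of the account differ
  from the deposits by at most $\theta L/a$. Using
  Equation~\eqref{eq:martingale} again,
  \[
    -\frac{2\theta L}{a} \ \le \
    \sum\nolimits'\bigl(y_s(k)-\theta u_{R_s}(k)\bigr)
    \ \le \ \frac{2\theta L}{a}+2\theta\sum\nolimits'd_s(k) \,.
  \]
  Now sum over the accounts of $k$ used in $K$. At all other steps of $K$, we
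  have $k\in R_s$, and the payment $\theta=\theta u_{R_s}(k)$ is exact.
\end{proof}

\subsubsection{Averaging over the walk}

Fix a run of the algorithm for which the conclusion of Lemma~\ref{lem:accounts}
holds. Probabilities now refer to a fresh walk. Let $(C_s)$ be either of the
sequences $(A_s)$ and $(B_s)$. For each product $k$, the steps
$K_k:=\{s:J(C_s)=k\}$ form a (possibly empty) interval. We claim that
\begin{equation}
  \E\sum_{k\in\cN}e(k,K_k) \ \le \ 4n\theta L^2 \,.
  \label{eq:lag}
\end{equation}
To see this, fix an account $(k,a)$. Among the steps that use it and have
$k\in C_s$, let $s^*$ be one for which $C_s$ is smallest. (If there are none, the
account contributes nothing.) If any of these steps $s$ lies in $K_k$, then
$J(R_{s^*}\cup\{k\})=k$, because
$R_{s^*}\cup\{k\}\subseteq C_{s^*}\subseteq C_s$. By Lemma~\ref{lem:probe}(ii),
this has probability at most $2a$. So each of the at most $nL$ accounts
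contributes at most $4\theta L$, which proves the claim.

Take $C_s=A_s$. If $K_k$ is non-empty, then $k$ is selected at its last step, so
Lemma~\ref{lem:accounts} applies to $K_k$. Together with Lemma~\ref{lem:markov},
Equation~\eqref{eq:lag}, and Lemma~\ref{lem:future}, it gives
\begin{equation}
  Q \ = \ \E\sum_s\theta u_{R_s}(J(A_s))
  \ \le \ \E\sum_sy_s(J(A_s))+4n\theta L^2
  \ \le \ \Rev(\hat S)+6n\theta L^2 \,.
  \label{eq:Q-upper}
\end{equation}
In particular, $Q\le2$.

Now take $C_s=B_s$ for an arbitrary $S\subseteq\cN$. The sets $Y_s$ are disjoint,
so by Lemma~\ref{lem:probe}(i), the walk is exceptional with probability at most
$18n\theta L$. On every other walk, Lemmas~\ref{lem:past} and~\ref{lem:accounts}
give
\[
  p_{J(S)} \ \le \ n\theta+\theta\sum_su_{R_s}(J(B_s))+\sum_ke(k,K_k)
  +2\theta\sum_sd_s(J(B_s)) \,.
\]
The right-hand side is non-negative on all walks. By Lemma~\ref{lem:probe}(iii),
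its last term has expectation at most $216n\theta L^2(Q+\theta T/g)$, which is at
most $648n\theta L^2$. Therefore
\[
  \Rev(S) \ \le \ 18n\theta L+n\theta+Q+4n\theta L^2+648n\theta L^2 \,.
\]
Combining this with Equation~\eqref{eq:Q-upper} yields
$\Rev(S)\le\Rev(\hat S)+677n\theta L^2\le\Rev(\hat S)+\eps$. So $\hat S$ is
$\eps$-optimal.

\subsection{The probing procedure}

We now prove Lemma~\ref{lem:probe}. Throughout, $R$ is fixed, and $q:=q(R)$.

\subsubsection{Proof strategy}

Let $V$ be the set of products that the walk visits before it first visits $R$
(all visited products, if it never visits $R$). For products $j,k\notin R$ and a
set $D\subseteq\cN\setminus R$, define
\[
  \alpha_k:=\Pr(k\in V)=\pi(k,R\cup\{k\}) \,, \quad
  H_{j,k}:=\Pr(k\in V\mid X_1=j) \,, \quad
  f(D):=\Pr(V\cap D\ne\emptyset) \,.
\]
Adding $k$ to $R$ lowers the sales of $R$ by $\alpha_ku_R(k)$. So $u_R(k)$ is a
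ratio of observable quantities, but measuring one product at a time would waste a
factor of $m$. Instead, we add many products at once. These then interfere with
each other, since a walk that visits several of them stops at the first. The
first phase finds sampling rates that are high enough to be informative and low
enough that the interference is mild. The second phase removes the remaining
interference by extrapolating to rate zero.

A \emph{sample of $D$ at rate $x$} is a random subset $I$ that contains each
element of $D$ independently with probability $x$. We only offer $R$, or $R\cup I$
for a sample $I$ of a subset $D$ of one group. Hence every experiment has size at
most $2m\le r$. For $k\in D$, let $\mu_k(D,x):=\Pr(J(R\cup I)=k)$. If $F_k$ is
the number of distinct products of $D$ visited before the first visit to $k$,
then
\begin{equation}
  \mu_k(D,x) \ = \ x\,\E\bigl[\one\{k\in V\}(1-x)^{F_k}\bigr] \,.
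  \label{eq:mu}
\end{equation}

A \emph{test} of $D$ at rate $x$ with threshold $\tau\ge\theta/16$ offers
$R\cup I$ to $O(L/\theta)$ customers, with a fresh sample $I$ each time. It
\emph{accepts} the products of $D$ that are bought with frequency at least
$5\tau/4$. By Chernoff's bound, except with probability $me^{-L}$, every accepted
product has $\mu_k(D,x)\ge\tau$, and every other product has
$\mu_k(D,x)<3\tau/2$. We then call the test \emph{correct}.

The first phase begins by offering $R$ to $4gL$ customers. It sets
$\hat q:=2\tilde q+2/g$, where $\tilde q$ is the frequency of sales. By
Bernstein's inequality, $|\tilde q-q|\le q/2+1/(2g)$ except with probability
$2e^{-L}$, and then
\begin{equation}
  q+1/g \ \le \ \hat q \ \le \ 3(q+1/g) \,.
  \label{eq:qhat}
\end{equation}
The rest of the first phase consists of at most $4L^3$ tests per group. It
\emph{succeeds} if Equation~\eqref{eq:qhat} holds and all tests are correct. This
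fails with probability at most $(4gmL^3+2)e^{-L}\le\theta^{-2}e^{-L}$. We assume
success from now on.

\subsubsection{Choice of assortments}

A \emph{sweep} of a set $D$ with threshold $\phi\in\cD$ goes through the rates
$x=2^{-h},\dotsc,\frac12,1$ in increasing order, where
$h:=\lceil\log_2m\rceil$. At each rate, it tests what remains of $D$ with
threshold $\phi$ and removes the accepted products. The products removed at one
rate form a \emph{batch}.

\begin{lemma}
  \label{lem:sweep}
  Consider a sweep of $D$ with threshold $\phi$.
  \begin{enumerate}
    \item[(a)] The set $D'$ remaining at the end satisfies $f(D')\le9L|D|\phi$.
    \item[(b)] Each batch $C$ satisfies $\sum_{j\in C}H_{j,k}\le\alpha_k/\phi$
      for all $k\in C$. In particular, $\alpha_k\ge\phi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $D_x$ and $D_{2x}$ be the remaining sets before and after the test at rate
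  $x$. Consider a walk with $|V\cap D_x|\le1/x$ and $|V\cap D_{2x}|>1/(2x)$. Over
  the choice of a sample $I$ of $D_x$ at rate $x$, the probability that
  $J(R\cup I)\in D_{2x}$ is at least $|V\cap D_{2x}|\,x(1-x)^{1/x-1}\ge1/(2e)$,
  where $0^0:=1$. On the other hand, the unconditional probability of this event
  is $\sum_{k\in D_{2x}}\mu_k(D_x,x)\le3|D|\phi/2$. Hence
  \[
    \Pr\bigl(|V\cap D_{2x}|>1/(2x)\bigr)
    \ \le \ \Pr\bigl(|V\cap D_x|>1/x\bigr)+3e|D|\phi \,.
  \]
  The probability on the right is zero for $x=2^{-h}$, and the one on the left is
  $f(D')$ for $x=1$. Summing over the $h+1\le L$ rates proves (a).

  For (b), suppose $C$ is removed at rate $x$. By the strong Markov property,
  $\sum_{j\in C}\mu_j(D_x,x)H_{j,k}$ is the probability that $J(R\cup I)\in C$
  and that, from this moment on, the walk visits $k$ before $R$. This event
  implies $k\in V$, and every $j\in C$ has $\mu_j(D_x,x)\ge\phi$. The last claim
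  follows from $H_{k,k}=1$.
\end{proof}

Each group $G$ is processed as follows. Starting from $G\cap U$, sweep the
remaining products with thresholds $1,\frac12,\dotsc,2\theta$ in turn. Then sweep
repeatedly with threshold $\theta$, until a sweep removes at most half of its
input. Put the products left by this last sweep in $Y$. There are at most $2L$
sweeps in all. For every removed product $k$, let $\phi_k$ be the threshold of
the sweep that removed it, and set
\[
  d_k \ := \ \theta\hat q/\phi_k \,.
\]

The input to the last sweep has size at most $2|Y\cap G|$. So
$f(Y\cap G)\le18L\theta|Y\cap G|$ by Lemma~\ref{lem:sweep}(a), and summing over
groups proves property (i).

Next, for $\phi<1$, the products $k\in G$ with $\phi_k=\phi$ all survived the
sweep with threshold $2\phi$. So $V$ contains one of them with probability at
most $18Lm\phi$, and this bound is trivial for $\phi=1$. If $A\supseteq R$ and
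$J(A)=k\in U$, then $k\in V$. Therefore
\[
  \sum_{k\in U\setminus Y}\frac{\pi(k,A)}{\phi_k}
  \ \le \ g\cdot|\cD|\cdot18Lm \ \le \ 36nL^2 \,.
\]
With Equation~\eqref{eq:qhat}, this proves property (iii).

It remains to estimate each $\alpha_k$ to within a constant factor. Take a batch
removed with threshold $\phi$. For $a=1,\frac12,\dotsc,\phi$ in turn, test what
remains of the batch at rate $x=\phi/(8a)$ with threshold $xa/2=\phi/16$. Remove
the accepted products and give them $a_k:=a$. They form a \emph{cell} with
parameters $(\phi,a)$. Any products left at the end are added to the last cell;
the next lemma shows that there are none when the tests are correct.

\begin{lemma}
  \label{lem:cell}
  Every product in a batch is accepted by one of these tests. Every cell $C$ with
  parameters $(\phi,a)$ satisfies, for all $k\in C$,
  \[
    a/2 \ \le \ \alpha_k \ \le \ 2a
    \qquad\text{and}\qquad
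    \sum_{j\in C}H_{j,k} \ \le \ 2a/\phi \,.
  \]
\end{lemma}
\begin{proof}
  Let $D$ be what remains of the batch before the test for $a$. Assume
  inductively that $\alpha_j\le2a$ for all $j\in D$, as is true for $a=1$. For
  $k\in D$, the strong Markov property and Lemma~\ref{lem:sweep}(b) give
  \[
    \E[\one\{k\in V\}F_k] \ \le \ \sum_{j\in D}\alpha_jH_{j,k}
    \ \le \ 2a\alpha_k/\phi \,.
  \]
  Since $(1-x)^{F_k}\ge1-xF_k$, Equation~\eqref{eq:mu} implies
  $\frac34x\alpha_k\le\mu_k(D,x)\le x\alpha_k$. So an accepted product has
  $\alpha_k\ge a/2$, and any other has $\alpha_k<a$. This continues the
  induction. Nothing survives the test for $a=\phi$, because $\alpha_k\ge\phi$.
  The bound on $\sum_jH_{j,k}$ now follows from Lemma~\ref{lem:sweep}(b).
\end{proof}

This proves property (ii) and completes the first phase. Each group has at most
$2L^2$ batches and $2L^3$ cells, with one test for each.

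\subsubsection{Extrapolation to rate zero}

Fix a cell $C$ with parameters $(\phi,a)$, so that $\theta\le\phi\le a\le1$. Let
$\zeta:=me^{-L/16}$. By Equation~\eqref{eq:params},
$\zeta\le m\theta^2\le\theta/(gL^2)$. Define rates and weights
\[
  x_i \ := \ \frac{\phi}{4a}\cdot\frac{i^2}{L^2} \,, \qquad
  w_i \ := \ \prod_{1\le j\le L,\ j\ne i}\frac{j^2}{j^2-i^2} \,, \qquad
  i=1,\dotsc,L \,.
\]
The $w_i$ are the Lagrange weights for extrapolating from $x_1,\dotsc,x_L$ to
$0$, as in Richardson extrapolation. Evaluating the product gives
$|w_i|=2(L!)^2/((L-i)!\,(L+i)!)\le2$.

\begin{lemma}
  \label{lem:extrapolate}
  Let $E$ be an event and $F$ an integer-valued random variable, both determined
  by the walk, with $0\le F\le|V\cap C|$ on $E$. Then
  \[
    \Bigl|\,\sum_{i=1}^Lw_i\,\E\bigl[\one_E\,(1-x_i)^F\bigr]-\Pr(E)\Bigr|
    \ \le \ a\zeta \,.
  \]
\end{lemma}
\begin{proof}
  The remainder formula for polynomial interpolation, applied to
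  $x\mapsto(1-x)^F$, gives
  $|\sum_iw_i(1-x_i)^F-1|\le\binom FL\prod_ix_i\le\binom FL(\phi/(4a))^L$. We
  bound the binomial moment as in Kac's moment formula. Order each $L$-element
  subset of $V\cap C$ by first visit, and apply the strong Markov property:
  \[
    \E\binom{|V\cap C|}{L}
    \ \le \ \sum_{k_1,\dotsc,k_L\in C}
      \alpha_{k_1}H_{k_1,k_2}\dotsm H_{k_{L-1},k_L}
    \ \le \ 2a\Bigl(\frac{2a}{\phi}\Bigr)^{L-1}m \,.
  \]
  The last step sums over $k_1,k_2,\dotsc$ in turn, using Lemma~\ref{lem:cell}.
  So the error is at most $m\phi2^{-L}\le a\zeta$.
\end{proof}

A \emph{measurement} of the cell offers $R\cup I$ to $M:=L^5/\theta$ customers at
each rate $x_i$, with a fresh sample $I$ of $C$ for each customer. Write $J$ for
a customer's choice, and $\operatorname{avg}_i$ for the average over the
customers at rate $x_i$. For all $k\in C$, the measurement returns
\[
  \hat\alpha_k \ := \ \sum_{i=1}^Lw_i\operatorname{avg}_i
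    \Bigl[\frac{\one\{J=k\}}{x_i}\Bigr] \,, \qquad
  \hat\beta_k \ := \ \sum_{i=1}^Lw_i\operatorname{avg}_i
    \Bigl[\frac{x_i-\one\{k\in I\}}{x_i(1-x_i)}\,\one\{J\in R\}\Bigr] \,.
\]
Let $\kappa:=L^3/(\phi M)=\theta/(L^2\phi)$, and note that $\kappa\le1/L^2$.

\begin{lemma}
  \label{lem:moments}
  For $k\in C$, each customer contributes at most $8a\kappa$ in absolute value to
  $\hat\alpha_k$ and to $\hat\beta_k$, and
  \begin{align*}
    |\E\hat\alpha_k-\alpha_k| & \ \le \ a\zeta \,,
    & \Var(\hat\alpha_k) & \ \le \ 32a^2\kappa \,, \\
    |\E\hat\beta_k-\alpha_ku_R(k)| & \ \le \ a\zeta \,,
    & \Var(\hat\beta_k) & \ \le \ 32aq\kappa \,.
  \end{align*}
\end{lemma}
\begin{proof}
  By Equation~\eqref{eq:mu}, the first bracket has mean
  $\E[\one\{k\in V\}(1-x_i)^{F_k}]$. We have $J\in R$ exactly when $J(R)\ne0$ and
  $V\cap I=\emptyset$. So the second bracket has mean
  \[
    \Pr(J\in R\mid k\notin I)-\Pr(J\in R\mid k\in I)
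    \ = \ \E\bigl[\one\{k\in V,\,J(R)\ne0\}\,(1-x_i)^{|V\cap C|-1}\bigr] \,.
  \]
  By the strong Markov property, $\Pr(k\in V,\,J(R)\ne0)=\alpha_ku_R(k)$. The
  bounds on the means now follow from Lemma~\ref{lem:extrapolate}.

  As $x_i\le1/4$, both brackets are at most $1/x_i\le4aL^2/\phi$ in absolute
  value. The first has second moment at most $\alpha_k/x_i\le2a/x_i$. The second
  has second moment at most $q/(x_i(1-x_i))\le2q/x_i$, because
  $\Pr(J\in R\mid I)\le q$. The remaining claims follow from $|w_i|\le2$ and the
  independence of the customers.
\end{proof}

\subsubsection{The estimator}

We cannot simply return $\hat\beta_k/\hat\alpha_k$, since its bias would
accumulate over the steps. Instead, we estimate the reciprocal of $\alpha_k$ by a
geometric series with independent factors. The second phase takes $L+1$
independent measurements of each cell. Fix $k\in C$. Take $\hat\beta_k$ from the
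first measurement. Let $\tilde\alpha_1,\dotsc,\tilde\alpha_L$ be the values of
$\hat\alpha_k$ from the others, each clipped to $[a/4,4a]$. Define
\[
  \gamma \ := \ \frac14\sum_{j=0}^L\prod_{i=1}^j
    \Bigl(1-\frac{\tilde\alpha_i}{4a}\Bigr) \,, \qquad
  \hat u_k \ := \ \frac{\gamma\hat\beta_k}{a} \,.
\]

\begin{lemma}
  \label{lem:reciprocal}
  We have $0\le\gamma\le4$, $\E\gamma=a/\alpha_k+O(\zeta)$, and
  $\Var(\gamma)=O(\kappa)$.
\end{lemma}
\begin{proof}
  Each factor lies in $[0,15/16]$, which gives the first claim.

  By Lemma~\ref{lem:moments} and Bernstein's inequality,
  $|\hat\alpha_k-\alpha_k|>a/4$ has probability at most
  $2e^{-\Omega(1/\kappa)}\le e^{-L}$. Clipping has no effect outside this event,
  and it never moves $\hat\alpha_k$ by more than $|\hat\alpha_k-\alpha_k|$. By
  the Cauchy--Schwarz inequality, it changes the mean by $O(ae^{-L/2})$. So
  $\bar\alpha:=\E\tilde\alpha_i=\alpha_k+O(a\zeta)$. By independence,
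  \[
    \E\gamma \ = \ \frac a{\bar\alpha}
    \Bigl(1-\Bigl(1-\frac{\bar\alpha}{4a}\Bigr)^{L+1}\Bigr)
    \ = \ \frac a{\alpha_k}+O(\zeta) \,.
  \]

  Finally, $|\partial\gamma/\partial\tilde\alpha_i|\le(15/16)^{i-1}/a$, and
  clipping does not increase variance. The Efron--Stein inequality gives
  $\Var(\gamma)\le\sum_{i\ge1}(15/16)^{2(i-1)}\cdot32\kappa=O(\kappa)$.
\end{proof}

To prove property (iv), write $a(\hat u_k-u_R(k))=W_1+W_2+W_3$, where
\[
  W_1:=\gamma(\hat\beta_k-\E\hat\beta_k) \,, \qquad
  W_2:=(\gamma-\E\gamma)\,\E\hat\beta_k \,, \qquad
  W_3:=\E\gamma\cdot\E\hat\beta_k-au_R(k) \,.
\]
We use the fact that a mean-zero variable $W$ with $|W|\le12$ satisfies
$\E e^{\pm W}\le\exp(O(\Var(W)))$.

Given $\gamma$, the term $W_1$ is a sum of independent mean-zero variables, each
of absolute value at most $64a\kappa\le1$, with total variance $O(aq\kappa)$. So
$\E[e^{\pm W_1}\mid\gamma]\le\exp(O(aq\kappa))$. Next,
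$\alpha_ku_R(k)\le\min\{2a,q\}$, so $|\E\hat\beta_k|\le\min\{3a,q+\zeta\}$. Hence
$|W_2|\le12$ and $\Var(W_2)=O(a(q+\zeta)\kappa)$. Lastly, $W_3$ is a constant of
size $O(a\zeta)$, by Lemmas~\ref{lem:moments} and~\ref{lem:reciprocal}.
Altogether,
\[
  \log\E\exp\bigl(\pm a(\hat u_k-u_R(k))\bigr)
  \ \le \ O\bigl(a(q\kappa+\zeta)\bigr)
  \ \le \ O\Bigl(\frac1{L^2}\Bigr)\cdot\frac{a\theta(q+1/g)}{\phi}
  \ \le \ ad_k \,,
\]
where the last step uses Equation~\eqref{eq:qhat} and the fact that $L$ is large.
This is property (iv).

\subsection{Total number of customers required}

Whether or not the tests are correct, one call to \textsc{Probe} performs
$O(L^3)$ tests and forms $O(L^3)$ cells in each group. A test uses $O(L/\theta)$
customers, and a cell uses $(L+1)LM=O(L^7/\theta)$. So the call uses
$O(gL^{10}/\theta)$ customers, which completes the proof of
Lemma~\ref{lem:probe}.

Algorithm~\ref{alg:main} makes $g/\theta$ calls. Since $g\le4n/r$ and
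$1/\theta=O(nL^2/\eps)$, the total number of customers is
\[
  O\Bigl(\frac{g^2L^{10}}{\theta^2}\Bigr)
  \ = \ O\Bigl(\frac{n^4L^{14}}{r^2\eps^2}\Bigr) \,.
\]
The algorithm only draws random subsets, keeps counts, and evaluates the explicit
formulas above, so it runs in polynomial time. Theorem~\ref{thm:upper} follows.
\hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}

Both parts use a family of models indexed by $\sigma\in\{-1,1\}^\nu$. There are
$2\nu$ products called \emph{sources}, arranged in pairs. In pair $l$, the first
source has sign $\sigma_l$ and the second has sign $-\sigma_l$. The two effects
cancel unless exactly one of the two sources is offered, so an experiment of size
$r$ is informative about at most $r$ coordinates. Products not mentioned below
are never visited.

\subsection{Reduction to recovering signs}

The following is a standard application of Assouad's method \citep[see,
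e.g.,][Chapter~2]{tsybakov2009introduction}.

\begin{lemma}
  \label{lem:assouad}
  Suppose that, for every $\sigma$ and every $S$ with $|S|\le r$, flipping
  $\sigma_l$ changes $\pi(\cdot,S)$ by at most $K$ in Kullback--Leibler
  divergence, and does not change it unless $S$ contains exactly one source of
  pair $l$. Suppose an algorithm with experiments of size $r$ uses $N$ customers
  and, for every $\sigma$, recovers all but at most $\nu/10$ coordinates with
  probability at least $3/4$. Then $N\ge\nu/(6rK)$.
\end{lemma}
\begin{proof}
  Let $P_\sigma$ be the law of the algorithm's transcript, and let $\sigma^l$ be
  $\sigma$ with coordinate $l$ flipped. By the chain rule,
  $\sum_l\operatorname{KL}(P_\sigma\|P_{\sigma^l})\le NrK$. The expected fraction
  of wrong coordinates is at most $\frac1{10}+\frac14=0.35$. So the total
  variation distance between $P_\sigma$ and $P_{\sigma^l}$, averaged over uniform
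  $\sigma$ and $l$, is at least $1-2\cdot0.35=0.3$. By the inequalities of
  Pinsker and Jensen, $NrK/\nu\ge2\cdot0.3^2>1/6$.
\end{proof}

The models below have no self-loops at products, but they are reducible. This
causes no loss. Modify each product's transitions so that the walk moves to $0$
with probability $\eta$, moves to a uniformly random other product with
probability $\eta^2$, and otherwise moves as before. The new model is
irreducible. A move of the second kind precedes all moves of the first kind with
probability at most $\eta$, and a walk that reaches an assortment does so in
finite time. So, as $\eta\to0$, all choice probabilities converge to those of the
original model. Hence so do all revenues, and so does the law of a transcript of
length $N$, in total variation. Either guarantee in Theorem~\ref{thm:lower}
therefore passes to the limit.

\subsection{Finding a near-optimal assortment}

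Let $\nu:=\lfloor n/3\rfloor$ and $\Delta:=120\eps$. The sources have price
$1/2$, and there are $\nu$ \emph{targets} with price $1$. A walk starts at a
uniformly random source, at a uniformly random target, or at $0$, each with
probability $1/3$. From a source with sign $\pm1$, it moves to a uniformly random
target with probability $(1\pm\Delta)/2$, and otherwise to $0$. From a target, it
moves to $0$.

Suppose $S$ contains exactly one source of pair $l$, and $v\le\min\{r,\nu\}$
targets. Flipping $\sigma_l$ changes the probability of each offered target by
$\xi:=\Delta/(6\nu^2)$, changes that of no purchase by $v\xi$, and changes
nothing else. These outcomes have probabilities at least $1/(3\nu)$ and $1/3$,
respectively. Bounding the Kullback--Leibler divergence by the $\chi^2$
divergence gives
\[
  3\nu v\xi^2+3v^2\xi^2 \ \le \ \frac{r\Delta^2}{6\nu^3} \ =: \ K \,.
\]

It is optimal to offer all targets and exactly the sources with sign $-1$. Each
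source treated differently loses at least $\Delta/(12\nu)$ in revenue, and these
losses add. Guess $\sigma_l=1$ exactly when the returned assortment omits the
first source of pair $l$. An $\eps$-optimal assortment then leads to at most
$12\nu\eps/\Delta=\nu/10$ errors. By Lemma~\ref{lem:assouad},
$N\ge\nu^4/(r^2\Delta^2)$, which proves part (a).

\subsection{Predicting all revenues}

Let $\nu:=\lfloor n/4\rfloor$ and $\Delta:=80\eps$. Now there are $\nu$
\emph{good} targets with price $1$ and $\nu$ \emph{bad} targets with price $0$.
The sources have price $0$. A walk starts at a uniformly random source or at a
uniformly random target, each with probability $1/2$. From a source with sign
$\pm1$, it moves to a uniformly random good target with probability
$(1\pm\Delta)/2$, and otherwise to a uniformly random bad target. From a target,
it moves to a uniformly random other target.

Suppose $S$ contains exactly one source of pair $l$, and $v\le r$ targets. If
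$v=0$, the outcome does not depend on $\sigma$. Otherwise, a walk at a target
outside $S$ ends at a uniformly random offered target. So each offered target has
probability at least $1/(2v)$. Flipping $\sigma_l$ changes the probability of
entering each target from a source by $\pm\xi$, where $\xi:=\Delta/(4\nu^2)$.
These changes sum to zero, so their sum over the targets outside $S$ is at most
$v\xi$ in absolute value. Hence the probability of each offered target changes by
at most $2\xi$, and no other outcome is affected. The $\chi^2$ divergence is at
most
\[
  v\cdot(2\xi)^2\cdot2v \ \le \ \frac{r^2\Delta^2}{2\nu^4} \ =: \ K \,.
\]

For $\sigma'\in\{-1,1\}^\nu$, let $S_{\sigma'}$ consist of all targets and the
sources that have sign $-1$ under $\sigma'$. In the model indexed by $\sigma$,
\[
  \Rev(S_{\sigma'}) \ = \ \frac{3+\Delta}8
  -\frac{\Delta}{4\nu}\,\bigl|\{l:\sigma'_l\ne\sigma_l\}\bigr| \,.
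\]
Guess the $\sigma'$ for which the predicted revenue of $S_{\sigma'}$ is largest.
If all predictions are within $\eps$, this guess has at most
$8\nu\eps/\Delta=\nu/10$ errors. By Lemma~\ref{lem:assouad},
$N\ge\nu^5/(3r^3\Delta^2)$, which proves part (b). \hfill$\square$

\section{Discussion}

Our results settle, up to logarithmic factors, the trade-off between assortment
size and sample size when the goal is to choose an assortment. In the worst case,
doubling the number of products that may be shown divides the number of customers
by about four. Long searches, rarely visited products, and nearly interchangeable
products all make the model harder to estimate, but they do not make it harder to
optimize: the rate is already forced by the models in
Theorem~\ref{thm:lower}(a), whose customers consider at most two products. We
have not tried to reduce the constants or the power of the logarithm, and they
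are too large for the algorithm to be used as stated.

Three questions remain. First, Algorithm~\ref{alg:main} is highly adaptive, and
we do not know how few rounds of experiments suffice for the optimal rate.
Second, we do not know whether the bound in Theorem~\ref{thm:lower}(b) is tight
for $r\ge3$. Third, our final assortment is unconstrained. With a cardinality
constraint, the problem is APX-hard even for a known model
\citep{desir2020constrained}, and our analysis does not apply to it.

\end{document}
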